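# Ergodicity Breaking and the Entropy Threshold for Definite Measurement Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Hollowood's emergent Copenhagen interpretation a system occupies one eigenvector of its reduced density matrix, and a measurement has a definite outcome because these eigenvectors fall into sets between which the system does not jump. The errors were estimated to be of the order of the overlap $\Delta$ of macroscopically distinct states, but the dense spectra of macro-systems have stood in the way of a proof. We determine the error. If each outcome involves $d=e^S$ Schmidt states and the outcome weights are not finely tuned, the mean error is at most a constant times $d\Delta$, whatever the spectral gaps. An explicit example shows that this is optimal. The estimate ${\cal O}(\Delta)$ is therefore false in general, and the correct criterion is $\Delta\ll e^{-S}$. We also construct a Markov chain on the eigenvectors that exists for every time step and has Bell's process as its continuum limit, and we bound its probability of ever changing the outcome. The Born rule, the collapse rule and the joint statistics of separated detectors follow with explicit errors.

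## I. INTRODUCTION

A measurement with $m\ge2$ possible results leaves the apparatus $A$ and the rest of the world $E$ in a state

$$|\Psi\rangle=\sum_{a=1}^m c_a|\Phi_a\rangle \tag{1}$$

in which every result is still present. Modal interpretations recover a single result by declaring that $A$ is really in one eigenvector of its reduced density matrix $\rho_A$ [2]. Hollowood's emergent Copenhagen interpretation [1] adds a discrete-time Markov chain on these *ontic states* and compares a measurement with the ordering of a magnet. Its main claim has two parts: the ontic states split into sets, one for each term of (1), and the chain does not pass between the sets. Both parts are argued to hold up to errors of order $\Delta$, the overlap of macroscopically distinct states, for which [1] gives the estimate $e^{-10^{32}}$.

The difficulty is that a nearly block-diagonal matrix need not have eigenvectors close to the blocks. Perturbation theory controls the eigenvectors only through the gaps between eigenvalues of different blocks. A warm apparatus has exponentially many eigenvalues, so those gaps are exponentially small too.

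This problem has a long history. Bacciagaluppi and Hemmo [3] showed that decoherence selects the right eigenvectors in discrete models away from degeneracy. The instability near degeneracy was analysed in [4], and Donald [5] argued that it obstructs the application to macroscopic objects. Bacciagaluppi [6] found delocalized eigenvectors in a continuous model, and Bene and Dieks [7] argued for stability in a model detector. The minimal modal interpretation [8] treats degeneracy as fine tuning and estimates the corrections by the overlap. Hollowood later replaced the eigenvectors of $\rho_A$ by a branch-dependent decomposition, which avoids this mixing [9]. We know of no general bound that decides when the original rule works.

There is a second difficulty. The chain of [1] is defined only if eigenvectors at successive times can be matched one to one, and if certain expressions happen to lie in $[0,1]$. Neither condition is guaranteed for a macro-system.

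We resolve both difficulties. The only average we take is over the weights $|c_a|^2$, which no preparation fixes exactly. The states $\Phi_a$ are otherwise unrestricted, and in particular they are not assumed to be random. Let $d$ be the number of Schmidt states in each $\Phi_a$. For two outcomes with a uniformly distributed weight, the error $\varepsilon$ of the splitting, defined in (3) below, satisfies

$$\boxed{\;10^{-5}\min(1,d\Delta)\ \le\ \sup\,\mathbb E\,\varepsilon\ \le\ 10^{5}\min(1,d\Delta)\;} \tag{2}$$

Here the supremum is over all pairs of branches with Schmidt rank at most $d$ and overlap at most $\Delta$.

Section II sets out the assumptions and constructs the ontic dynamics. Section III proves (2) and its extension to many outcomes and to mixed states of full rank. Section IV proves ergodicity breaking and derives the Born and collapse rules. Section V treats the EPR-Bohm experiment, and section VI discusses the scope of the results.

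## II. ONTIC STATES AND THEIR DYNAMICS

### A. Ontic States

All Hilbert spaces are finite dimensional, although none of our error bounds depends on their dimensions. We take $d_A\le d_E$, enlarging $E$ if necessary, and set $\hbar=1$. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert-Schmidt norms.

The Schmidt decomposition of the total state is

$$\Psi=\sum_k\Psi_k,\qquad \Psi_k=\sqrt{p_k}\,\psi_k\otimes\tilde\psi_k,\qquad p_1\ge p_2\ge\cdots\ge p_{d_A}.$$

The $\psi_k$ are the ontic states. Where there is a degeneracy, any measurable choice of them will do.

A *labelling* $\ell$ assigns an outcome $\ell(k)\in\{1,\dots,m\}$ to each ontic state. Let $\Pi_a$ project onto the span of the $\psi_k$ with label $a$. We measure the failure of the splitting by

$$\varepsilon=\min_\ell\sum_a\big\|\Pi_a\Psi-c_a\Phi_a\big\|^2 . \tag{3}$$

A small $\varepsilon$ means that the Schmidt components can be sorted into groups that add up to the branches in (1).

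### B. Macroscopic Branches

The branches $\Phi_a$ are orthonormal, since they evolve from orthogonal states of the measured system. Write $w_a=|c_a|^2$, and let $\rho_A^a$ and $\rho_E^a$ be the reduced density matrices of $\Phi_a$. We make three assumptions.

**Distinctness.** For $a\ne b$,

$$\operatorname{Tr}\rho_A^a\rho_A^b+\operatorname{Tr}\rho_E^a\rho_E^b\le\Delta^2 . \tag{4}$$

Each trace is the mean squared inner product between Schmidt vectors of the two branches, so (4) is a precise version of the scale $\Delta$ of [1].

**Size.** Each $\rho_A^a$ has weight at most $\xi$ outside its $d$ largest eigenvalues. We call $S=\ln d$ the entropy of a branch.

**No fine tuning.** The amplitudes are drawn from a distribution, with average $\mathbb E$. For each $a$, given all the phases and the ratios $w_b/(1-w_a)$ for $b\neq a$, the weight $w_a$ has a probability density at most $K$.

The uniform distribution on the unit sphere has $K=m-1$. For a qubit whose weight is uniform in an interval of length $h$, we have $K=1/h$. Some assumption of this kind is unavoidable: for $d=1$ and $w_1=w_2$, an arbitrarily small overlap can turn the ontic states into equal superpositions of the outcomes.

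### C. Ontic Dynamics

Let $U$ be the evolution over a time step $\eta$, and let primes denote quantities after the step. The starting point of [1] is the matrix

$$V_{ij}=\operatorname{Re}\langle\Psi_i'|U|\Psi_j\rangle .$$

It has the correct marginals, $\sum_iV_{ij}=p_j$ and $\sum_jV_{ij}=p_i'$, but it can have negative entries. The chain of [1] moves probability $[V_{ij}-V_{ji}]_+$ from $j$ to $i\ne j$, where $[x]_+=\max(x,0)$. Such a rule can remove more probability from a state than it holds [10].

We use network flows instead, an idea due to Aaronson [11]. Malavolta, Nieuwboer, Ramachandran and Walter [12] recently showed that a flow exists with capacities which, in the present notation, are $2|\langle\Psi_i'|U|\Psi_j\rangle|$. The following lemma lowers these to $2[V_{ij}]_+$, which is what produces Bell's process in the limit.

**Lemma 1.** *For every $\Psi$ and $U$ there is a matrix $\pi$ with*

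$$\sum_i\pi_{ij}=p_j,\qquad\sum_j\pi_{ij}=p_i',\qquad0\le\pi_{ij}\le2[V_{ij}]_+ . \tag{5}$$

*Proof.* By the max-flow min-cut theorem, such a matrix exists if, for all index sets $I$ and $J$,

$$\sum_{i\in I,\,j\in J}2[V_{ij}]_+\ \ge\ \sum_{j\in J}p_j+\sum_{i\in I}p_i'-1 .$$

Define the projectors $P=\sum_{j\in J}|\psi_j\rangle\langle\psi_j|$ and $Q=U^\dagger\sum_{i\in I}|\psi_i'\rangle\langle\psi_i'|U$, and put $D=P+Q-1$. The right side is $\langle\Psi|D|\Psi\rangle$. The left side is at least $\langle\Psi|PQ+QP|\Psi\rangle$. The claim follows from the identity $PQ+QP=D+D^2$. ∎

The solutions of (5) form a compact convex set, so exactly one of them minimizes $\sum_{ij}\pi_{ij}^2$.

> **The ontic chain:** take the solution of (5) of least norm, and let the probability of passing from $\psi_j$ to $\psi_i'$ be $p_{i|j}=\pi_{ij}/p_j$.

This chain exists for every $\eta$, carries the distribution $p$ to $p'$, and needs no matching of eigenvectors. It makes no reference to branches or pointers. If $A$ does not interact with $E$ and the ontic states are transported by the free evolution, then $V$ is diagonal and there are no jumps.

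The chain also has the continuum limit considered in [1]. Suppose that the $p_k$ are positive and distinct at a given time, and let $H$ be the Hamiltonian. For $i\ne j$,

$$2V_{ij}=\eta J_{ij}+{\cal O}(\eta^2),\qquad J_{ij}=2\operatorname{Im}\langle\Psi_i|H|\Psi_j\rangle,$$

and the diagonal capacities are inactive for small $\eta$.

Replace the data in (5) by their first-order approximations. The flow $\pi^B$ with $\pi_{ij}^B=\eta[J_{ij}]_+$ then saturates every off-diagonal capacity. Any other solution $\pi$ is obtained by moving amounts $g_{ij}\ge0$ from the entries $(i,j)$ to the entries $(j,j)$. For small $\eta$,

$$\sum_{ij}\pi^B_{ij}(\pi_{ij}-\pi_{ij}^B)=\sum_{i\ne j}g_{ij}(\pi^B_{jj}-\pi^B_{ij})\ge0,$$

so $\pi^B$ has the least norm. The least-norm point of a non-empty polyhedron with fixed constraint matrix is a Lipschitz function of the right-hand sides [13]. Hence $\pi_{ij}=\eta[J_{ij}]_++{\cal O}(\eta^2)$ for $i\neq j$, and we recover Bell's rates [14].

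## III. THE CLASSICAL LIMIT

### A. Emergent Definiteness

> **Theorem 1.** Under the three assumptions of section II B,
> $$\mathbb E\,\varepsilon\ \le\ \bar\varepsilon\equiv3000\,m^5K\,d\,\Delta+2m^2\xi . \tag{6}$$

By Markov's inequality, $\varepsilon\le\sqrt{\bar\varepsilon}$ for all but a fraction $\sqrt{\bar\varepsilon}$ of preparations. For $m=2$, $K=1$ and $\xi=0$, the bound (6) and the trivial bound $\varepsilon\le4$ give the upper half of (2).

The proof follows the Schmidt coefficients as one weight is varied, so that the levels of one branch sweep through those of the others. Mixing between distant levels is bounded by an exact form of the golden rule. Mixing between close levels is bounded by the total repulsion that the levels can exert on one another.

Averaging over a parameter to control resonances goes back to Wegner [15], and the level equations we use are those of Pechukas [16]. He and Kressner [17] used random linear combinations to obtain gap-free bounds for joint diagonalization, polynomial in the full matrix dimension. The new ingredient here is Lemma 3, which has the optimal power of the number of levels and no dependence on the matrix dimension.

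### B. Distant Levels

Let $X$ and $Y$ be Hermitian matrices. Let $L(x)=X+xY$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $|k\rangle$, and write $O_{lk}=\langle l|O|k\rangle$.

Let $e_i$ be orthonormal eigenvectors of $Y$ with eigenvalues $y_i$. For real $b$, let $Q^b$ project onto those with $y_i>b$, and put

$$G(b)=\sum_{y_i>b\ge y_j}\frac{|\langle e_i|X|e_j\rangle|^2}{y_i-y_j}.$$

**Lemma 2.** *For every $\omega>0$,*

$$\int_{\mathbb R}dx\sum_{k,l:\ |\lambda_k-\lambda_l|>\omega}|Q^b_{lk}|^2\ \le\ \frac{4\pi}{\omega}\,G(b). \tag{7}$$

The method of proof is that of trace formulae in scattering theory. Denisov [18] uses determinants in this way for evolution equations with a coupling constant.

*Proof.* Write $Q=Q^b$ and let $r$ be its rank. We may assume that $Q$ is neither $0$ nor $1$. For $t>0$ put $W(x)=(1-Q)e^{-itL(x)}Q$. We first show that

$$\int_{\mathbb R}\|W(x)\|_2^2\,dx\le2\pi t\,G(b). \tag{8}$$

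Pass to the space of $r$ fermions, and let $\Omega$ be the state that fills the range of $Q$. Define $\hat X$ as $\operatorname{Tr}(QX)$ minus the second quantization of $X$, and define $\hat Y$ in the same way. Then $\hat Y\ge0$, its kernel is spanned by $\Omega$, and $\langle\Omega|\hat X|\Omega\rangle=0$.

The entire function

$$f(x)=\langle\Omega|e^{it(\hat X+x\hat Y)}|\Omega\rangle$$

satisfies $|f|\le1$ for $\operatorname{Im}x\ge0$, because $\hat Y\geq 0$. For real $x$ it equals, up to a phase, the determinant of $Qe^{-itL}Q$ on the range of $Q$. Therefore

$$|f(x)|^2=\det(1-W^\dagger W)\le e^{-\|W\|_2^2}.$$

Now take $x=iu$ with $u\to\infty$. The operator $\hat X$ connects $\Omega$ only to single particle-hole states, on which $\hat Y=y_i-y_j$. By second-order perturbation theory, $\hat Y-i\hat X/u$ has a simple eigenvalue $G(b)/u^2+{\cal O}(u^{-3})$. Its spectral projector has expectation $1+{\cal O}(u^{-2})$ in $\Omega$. The rest of the spectrum has real part bounded away from zero and contributes exponentially little to $f(iu)$. So

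$$f(iu)=1-tG(b)/u+{\cal O}(u^{-2}).$$

The Poisson inequality for the subharmonic function $\ln|f|$ gives

$$\int_{\mathbb R}\frac{u^2\,\|W(x)\|_2^2}{x^2+u^2}\,dx\le-2\int_{\mathbb R}\frac{u^2\ln|f(x)|}{x^2+u^2}\,dx\le-2\pi u\ln|f(iu)| .$$

Letting $u\to\infty$ proves (8).

In the eigenbasis of $L(x)$,

$$\|W\|_2^2=\sum_{kl}|Q_{lk}|^2\big(1-\cos(\lambda_k-\lambda_l)t\big).$$

Integrate (8) against $\omega e^{-\omega t}dt$. The right side becomes $2\pi G(b)/\omega$. The factor $1-\cos gt$ becomes $g^2/(g^2+\omega^2)$, which exceeds $\frac12$ when $|g|>\omega$. ∎

### C. All Levels

**Lemma 3.** *Let $\zeta=\|XY\|_2$, and let $v_k=(Y^2)_{kk}-Y_{kk}^2$ be the variance of $Y$ in $|k\rangle$. If $\lambda_n(x)\ge0$ for $1\le x\le2$, then*

$$\int_1^2\sum_{k\le n}v_k\,dx\ \le\ 950\,n\,\zeta . \tag{9}$$

*Proof.* The eigenvalues can be arranged in real-analytic branches [19]. Outside a finite set of $x$, two branches are equal only if they coincide identically. At all such non-exceptional points, and in any eigenbasis, $Y_{lk}=0$ when $l\ne k$ and $\lambda_l=\lambda_k$. Moreover

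$$\lambda_k'=Y_{kk},\qquad\lambda_k''=2\sum_l\frac{|Y_{lk}|^2}{\lambda_k-\lambda_l},\qquad v_k=\sum_l|Y_{lk}|^2 . \tag{10}$$

In these sums, and in every sum below with an eigenvalue difference in the denominator, terms with equal eigenvalues are omitted.

If $\zeta=0$ then $X$ and $Y$ commute and every $v_k$ vanishes. So assume $\zeta>0$, and put

$$\mu=\sqrt\zeta,\qquad\kappa=\zeta/n,\qquad z_k=\|YX|k\rangle\| .$$

Then $\sum_kz_k^2=\zeta^2$ and $\sum_{k\le n}z_k\le\sqrt n\,\zeta$. The eigenvalue equation gives

$$Y(\lambda_k-xY)|k\rangle=YX|k\rangle . \tag{11}$$

Take the inner product with $|k\rangle$ and use $x\ge1$. For $k\le n$ we get $\|Y|k\rangle\|^2\le\lambda_k\|Y|k\rangle\|+z_k$, and hence

$$\|Y|k\rangle\|^2\le\lambda_k^2+2z_k . \tag{12}$$

By (12), the levels $k\le n$ with $\lambda_k<\mu$ contribute at most $3n\zeta$ to (9). For each remaining $k\le n$, call $l$ *close* if $0<|\lambda_l-\lambda_k|\le\kappa/\lambda_k$, and *distant* if the difference is larger. We treat the two parts of $v_k$ separately.

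*Close levels.* For $j\le n$ put $T_j(x)=\sum_{i\le j}\ln(\lambda_i+\mu)$. From (10),

$$T_j''=R_j-\sum_{i,l\le j}\frac{|Y_{li}|^2}{(\lambda_i+\mu)(\lambda_l+\mu)},\qquad R_j=2\sum_{i\le j<l}\frac{|Y_{li}|^2}{(\lambda_i+\mu)(\lambda_i-\lambda_l)} .$$

Every term of $R_j$ is non-negative. By the Cauchy-Schwarz inequality and (12), the subtracted sum is at most

$$\sum_{i\le n}\frac{\|Y|i\rangle\|^2}{(\lambda_i+\mu)^2}\le n+2\sqrt n\le3n .$$

The same estimate gives $|T_j'|\le\sqrt3\,n$. Near an exceptional point, $T_j$ is a maximum of finitely many smooth functions, so $T_j'$ can only jump upwards. Consequently

$$\int_1^2R_j\,dx\le(2\sqrt3+3)\,n .$$

Let $l$ be close to $k$, and put $j=\min(k,l)$. Since $|\lambda_l-\lambda_k|\le\mu\le\lambda_k$, we have $\lambda_j+\mu\le3\lambda_k$. Hence $(\lambda_j+\mu)|\lambda_l-\lambda_k|\le3\kappa$. Each unordered pair occurs at most twice, so the close terms add up to at most $3\kappa\sum_{j\le n}R_j$. Their integral is at most $20\,n\zeta$.

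*Distant levels.* Put $s=\lambda_k/x$, and let $s/3\le b\le2s/3$. For every real $y$,

$$\big|y-s\,\mathbf 1_{y>b}\big|\le\frac3s\,|y(s-y)| ,$$

because $|s-y|\ge s/3$ when $y\le b$, and $y\ge s/3$ when $y>b$. Together with (11), this gives $\|(Y-sQ^b)|k\rangle\|\le3z_k/\lambda_k$. Therefore

$$\sum_{l\text{ distant}}|Y_{lk}|^2\le2s^2\sum_{l\text{ distant}}|Q^b_{lk}|^2+\frac{18z_k^2}{\zeta}.$$

Average this over $b\in[s/3,2s/3]$ with the probability measure $6b\,db/s^2$. On this interval $\lambda_k\le6b$, so distant levels differ by more than $\kappa/(6b)$. After summing over $k$, the distant terms are at most

$$18\zeta+12\int_0^\infty b\,db\sum_{k,l:\ |\lambda_k-\lambda_l|>\kappa/(6b)}|Q^b_{lk}|^2 .$$

By Lemma 2, their integral over $x$ is at most $18\zeta+(288\pi/\kappa)\int_0^\infty b^2G(b)\,db$. The definition of $G$ gives

$$\int_0^\infty b^2G(b)\,db\le\sum_{ij}y_i^2\,|\langle e_i|X|e_j\rangle|^2=\zeta^2 .$$

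The three contributions add up to at most $(3+20+18+288\pi)\,n\zeta<950\,n\zeta$. ∎

### D. Proof of Theorem 1

Regard $c_a\Phi_a$ as a $d_A\times d_E$ matrix $M_a$, and define

$$L_a=\begin{pmatrix}0&M_a\\M_a^\dagger&0\end{pmatrix},\qquad L=\sum_aL_a .$$

The largest $d_A$ eigenvalues of $L$ are the $\sqrt{p_k}$. The corresponding eigenvectors are $|k\rangle=(\psi_k\oplus\tilde\psi_k^{\,*})/\sqrt2$. Assumption (4) says that for $a\ne b$,

$$\|L_aL_b\|_2^2=\|M_aM_b^\dagger\|_2^2+\|M_a^\dagger M_b\|_2^2\le w_aw_b\Delta^2 . \tag{13}$$

Let $n=\min(md,d_A)$, and let $\sigma_{a,k}^2$ be the variance of $L_a$ in $|k\rangle$.

*The variances are small on average.* Fix $a$, and condition on the phases and ratios as in section II B. Then

$$L=\sqrt{1-w_a}\,(X+yY_0),\qquad y=\sqrt{\frac{w_a}{1-w_a}},$$

where $Y_0=L_a/\sqrt{w_a}$ and $X=\sum_{b\neq a}L_b/\sqrt{1-w_a}$ are now fixed matrices. By (13), $\|XY_0\|_2\le\sqrt m\,\Delta$.

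Let $v(y)$ be the sum over $k\le n$ of the variances of $Y_0$. Lemma 3, applied with $Y=2^jY_0$, gives for every integer $j$

$$\int_{2^j}^{2^{j+1}}v(y)\,dy\le950\sqrt m\,n\Delta .$$

We have $\sum_{k\le n}\sigma_{a,k}^2=w_av(y)$ and $w_a\,dw_a=2(y+1/y)^{-3}dy$. The maxima of $2(y+1/y)^{-3}$ on the intervals $[2^j,2^{j+1}]$ sum to less than 1. Hence

$$\mathbb E\sum_{k\le n}\sigma_{a,k}^2\le950\,K\sqrt m\,n\Delta . \tag{14}$$

*Small variances give a labelling.* For $k\le n$, let $\ell(k)$ be an index $a$ that maximizes $|(L_a)_{kk}|$. Label the other states arbitrarily. Define

$$e=\sum_b\|(1-\Pi_b)c_b\Phi_b\|^2=\sum_k\sum_{b\ne\ell(k)}\|M_b^\dagger\psi_k\|^2 .$$

For $k\le n$ and $b\ne a=\ell(k)$,

$$(L_b)_{kk}^2\le|(L_a)_{kk}(L_b)_{kk}|\le|(L_aL_b)_{kk}|+\sigma_{a,k}\sigma_{b,k}.$$

It follows that

$$\tfrac12\|M_b^\dagger\psi_k\|^2\le\|L_b|k\rangle\|^2\le\sigma_{b,k}^2+\sigma_{a,k}\sigma_{b,k}+|(L_aL_b)_{kk}| .$$

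By (13) and $\sum_{a\ne b}|c_ac_b|\le m$, the terms of $e$ with $k\le n$ add up to at most

$$2m\sum_a\sum_{k\le n}\sigma_{a,k}^2+2m\sqrt n\,\Delta .$$

The terms with $k>n$ add up to at most

$$1-\sum_{k\le n}\sum_b\|M_b^\dagger\psi_k\|^2=\sum_{k>n}p_k+\sum_{k\le n}\sum_{a\ne b}\langle\psi_k|M_aM_b^\dagger|\psi_k\rangle\le\sum_{k>n}p_k+m\sqrt n\,\Delta .$$

The leading $d$ eigenvectors of all the $\rho_A^a$ span a space of dimension at most $n$. The state $\Psi$ has weight at most $(\sum_a|c_a|\sqrt\xi)^2\le m\xi$ outside this space, so $\sum_{k>n}p_k\le m\xi$. Using (14) and $K\ge1$, we obtain

$$\mathbb E\,e\le2000\,m^{7/2}Kd\Delta+m\xi .$$

Finally, put $\chi=\sum_b(1-\Pi_b)c_b\Phi_b$. Then

$$\Pi_a\Psi-c_a\Phi_a=\Pi_a\chi-(1-\Pi_a)c_a\Phi_a ,$$

and the two terms on the right are orthogonal. So $\varepsilon\le\|\chi\|^2+e\le(m+1)e$, which proves (6). ∎

### E. The Threshold is Sharp

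> **Theorem 2.** For every $d\ge1$ and $\Delta>0$ there are two orthonormal branches of Schmidt rank $d$ that satisfy (4) and lie exactly in complementary pointer subspaces of $A$, with the following property. If $w=w_1$ is uniform on $[0,1]$ and $\nu=\min(d\Delta,\frac1{24})$, then with probability at least $\nu/270$ the ontic state has weight at least $\frac1{15}$ in *both* pointer subspaces. Moreover $\mathbb E\,\varepsilon\ge10^{-5}\min(1,d\Delta)$.

*Proof.* Let $P_1$ and $P_2$ project onto the two halves of $\mathbb C^d\oplus\mathbb C^d$. Put $s=2/[d(3d+1)]$ and $D=s\operatorname{diag}(d+1,\dots,2d)$, so that $\operatorname{Tr}D=1$. With $\mathbb J$ the $d\times d$ matrix of ones, define

$$\Sigma=\begin{pmatrix}D&\nu s\mathbb J\\\nu s\mathbb J&D\end{pmatrix}.$$

This matrix is positive, since $\nu sd<s(d+1)$. Let $\Phi_a$ be the vector with matrix $P_a\sqrt\Sigma$. The first trace in (4) vanishes, and the second is $(\nu sd)^2\le\Delta^2$. Taking the $c_a$ positive,

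$$\rho_A=\begin{pmatrix}wD&\sqrt{w(1-w)}\,\nu s\mathbb J\\\sqrt{w(1-w)}\,\nu s\mathbb J&(1-w)D\end{pmatrix}.$$

Define $F(u)=\sum_{i=1}^d(u-i)^{-1}$ and $F_2(u)=\sum_{i=1}^d(u-i)^{-2}$. Suppose that $u$ and $u'$ satisfy

$$\nu^2F(u)F(u')=1,\qquad w=\frac{d+u'}{2d+u+u'} . \tag{15}$$

Substitution shows that $p=ws(d+u)$ is a simple eigenvalue of $\rho_A$. Its eigenvector has components $(u-i)^{-1}$ in the first half and $\nu F(u)\sqrt{w/(1-w)}\,(u'-j)^{-1}$ in the second. The ratio of the weights of the second half and the first is

$$\mathcal R=\frac w{1-w}\cdot\frac{F_2(u')}{F(u')^2}\cdot\frac1{\nu^2F_2(u)} . \tag{16}$$

Call an integer $i$ *central* if $\frac14(d+1)\le i\le\frac34(d+1)$. There are at least $d/2$ central integers. For central $i$ and $0<\alpha\le\frac12$,

$$|F(i+\alpha)-\alpha^{-1}|\le6,\qquad0\le F_2(i+\alpha)-\alpha^{-2}\le7 . \tag{17}$$

For the first bound, pair the terms at equal distance $k$ on the two sides of $i$. These contribute at most $\sum_k(k^2-\frac14)^{-1}=2$. With $i_0=\min(i,d+1-i)$, there remain at most $2i_0$ terms, each of size at most $2/i_0$. The second bound follows from $\sum_k[k^{-2}+(k-\frac12)^{-2}]<7$.

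Take central $i$ and $j$, and let $u=i+\alpha$ with $\nu\le\alpha\le2\nu$. By (17), $\frac14\le\nu F(u)\le\frac54$. On $(j,j+\frac12]$ the function $\nu F$ decreases from $+\infty$ to a value at most $\frac13$. So the first equation of (15) has a unique solution $u'$ in this interval, and $\frac45\le\nu F(u')\le4$. The second equation then gives $\frac13\le w\le\frac23$.

By (17) again,

$$0.47\le\frac{F_2(u')}{F(u')^2}\le1.75,\qquad\frac14\le\nu^2F_2(u)\le1.02 .$$

Hence $0.23\le\mathcal R\le14$, and the eigenvector has weight at least $\frac1{15}$ in each half. Its eigenvalue is $p\ge2/(9d)$.

As $u$ increases, $u'$ decreases. So $w$ decreases at a rate of at least $w/(2d+u+u')\ge1/(15d)$. Each pair $(i,j)$ therefore supplies such an eigenvector on an interval of $w$ of length at least $\nu/(15d)$. At a given $w$, different pairs give different eigenvalues. The total probability of these ontic states is at least

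$$\frac{d^2}4\cdot\frac\nu{15d}\cdot\frac2{9d}=\frac\nu{270}.$$

Since $c_a\Phi_a=P_a\Psi$, the sum in (3) equals $2\sum_kp_k\|(1-P_{\ell(k)})\psi_k\|^2$. Therefore $\mathbb E\,\varepsilon\ge\nu/2025\ge10^{-5}\min(1,d\Delta)$. ∎

This completes the proof of (2). Take, for instance, $d=2^N$ and $\Delta=2^{-N}$. The branches in the example then satisfy $|\langle\Phi_1|O|\Phi_2\rangle|\le2^{-N}\|O\|$ for every operator $O$ acting on $A$ alone or on $E$ alone. Even so, macroscopic superpositions occur with a probability that is bounded below independently of $N$. No regrouping of the ontic states removes the error, since (3) is already minimized over all groupings.

## IV. MEASUREMENT AND COLLAPSE

### A. The Absence of Macro-Flips

We now follow the apparatus at the times $t_r=t_0+r\eta$, for $0\le r\le N_t$, after the measurement. Suppose that the evolving branches $\Phi_a(t_r)$ satisfy the assumptions of section II B at each of these times. Let $\ell_r$ be a labelling that attains the minimum in (3) at time $t_r$. A *macro-flip* is a step in which the label of the actual ontic state changes.

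We need two properties of a working apparatus. To state them, define $\|O\|_\wedge$ as the infimum of $\sum_\alpha\|u_\alpha\|\|v_\alpha\|$ over decompositions $O=\sum_\alpha u_\alpha\otimes v_\alpha$ across $A$ and $E$. This norm is submultiplicative.

**The record persists.** There are mutually orthogonal pointer projectors $P_a$ on $A$ such that $\|(1-P_a)\Phi_a(t_r)\|^2\le\delta$ for all $a$ and $r$. They need not sum to 1.

**The pointer cannot leap.** The evolution over one step satisfies $\|U\|_\wedge\le\Gamma$, and $\|P_bUP_a\|_\wedge\le\gamma$ for $a\ne b$.

Section IV B derives the second property from locality.

> **Theorem 3.** Start the ontic chain with the distribution $p_k(t_0)$. Averaged over preparations, the probability that any macro-flip occurs in $N_t$ steps satisfies
> $$p_{\rm flip}\le N_t\Big[4\Gamma\big(\sqrt{\bar\varepsilon}+\sqrt\delta\big)+2m\gamma\Big]. \tag{18}$$

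*Proof.* Consider one step, with labellings $\ell$ and $\ell'$. The mean weight of the ontic state outside its own pointer subspace is

$$q=\sum_jp_j\|(1-P_{\ell(j)})\psi_j\|^2=\sum_a\|(1-P_a)\Pi_a\Psi\|^2 .$$

By the triangle inequality,

$$\sqrt q\le\sqrt\varepsilon+\sqrt\delta , \tag{19}$$

and likewise for $q'$. By (5), the probability of a flip in this step is at most $2C$, where

$$C=\sum_{\ell'(i)\ne\ell(j)}|\langle\Psi_i'|U|\Psi_j\rangle| .$$

In each term put $a=\ell(j)$ and $b=\ell'(i)$, and write

$$U=U(1-P_a)+(1-P_b)UP_a+P_bUP_a .$$

Let $u\otimes v$ be one term in a decomposition of $U$. By Cauchy-Schwarz and Bessel's inequality, its contribution through the first piece is at most

$$\Big[\sum_{ij}p_j\big|\langle\psi_i'|u(1-P_{\ell(j)})|\psi_j\rangle\big|^2\Big]^{1/2}\Big[\sum_{ij}p_i'\big|\langle\tilde\psi_i'|v|\tilde\psi_j\rangle\big|^2\Big]^{1/2}\le\|u\|\|v\|\sqrt q .$$

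For the second piece, exchange the roles of $p_j$ and $p_i'$. Every vector $\phi$ satisfies

$$\sum_j|\langle\phi|P_{\ell(j)}\psi_j\rangle|^2\le\sum_a\|P_a\phi\|^2\le\|\phi\|^2 ,$$

so the same argument gives the bound $\|u\|\|v\|\sqrt{q'}$.

For the third piece, fix $a\ne b$ and decompose $P_bUP_a$ into products. The same argument now gives $\gamma\|\Pi_a\Psi\|\|\Pi_b'\Psi'\|$, and the sum of this over $a$ and $b$ is at most $m\gamma$. Altogether,

$$C\le\Gamma\big(\sqrt q+\sqrt{q'}\big)+m\gamma . \tag{20}$$

Sum over the steps and average over preparations. Equation (19) and Theorem 1 give (18). ∎

The proof uses only the marginals of $\pi$ and the bound $\pi_{ij}\le2|\langle\Psi_i'|U|\Psi_j\rangle|$. It therefore applies to any chain with these two properties.

The original chain of [1] is also covered, whenever it is defined and its continuity condition holds in the weak form

$$|\langle\psi_i'|\psi_i\rangle|^2\ge\tfrac12,\qquad\tfrac12p_i\le p_i'\le2p_i .$$

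To see this, let $\mathcal B$ be the set of $i$ with $\ell(i)\ne\ell'(i)$. Let $q_i$ and $q_i'$ be the weights of $\psi_i$ and $\psi_i'$ outside their pointer subspaces. For $i\in\mathcal B$ we have $|\langle\psi_i'|\psi_i\rangle|\le\sqrt{q_i}+\sqrt{q_i'}$, so $q_i+q_i'\ge\frac14$. Steps that start or end in $\mathcal B$ thus have probability at most

$$\sum_{i\in\mathcal B}(p_i+p_i')\le12(q+q').$$

For every other flip $j\to i$, both $(i,j)$ and $(j,i)$ occur in $C$, so these flips have total probability at most $2C$. Hence (18) holds for that chain with the additional term $24N_t(\sqrt{\bar\varepsilon}+\sqrt\delta)^2$.

### B. Realistic Devices

*Local interactions.* Write $H=H_A+H_E+\sum_\mu A_\mu\otimes E_\mu$. Let the $P_a$ be spectral projectors of a pointer observable $Z$, on intervals separated by at least $\Lambda$. Suppose that for $s=0,\pm1$,

$$\|e^{sZ}H_Ae^{-sZ}-H_A\|+\sum_\mu\|e^{sZ}A_\mu e^{-sZ}\|\,\|E_\mu\|\le h .$$

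The free evolution is a product of unitaries, so the Dyson series about $H_A+H_E$ gives $\|e^{sZ}Ue^{-sZ}\|_\wedge\le e^{\eta h}$. For one choice of the sign $s=\pm1$ we have $\|P_be^{-sZ}\|\|e^{sZ}P_a\|\le e^{-\Lambda}$. We may therefore take

$$\Gamma=e^{\eta h},\qquad\gamma=e^{\eta h-\Lambda}.$$

Consider $N$ spins, each with a bounded number of bounded few-body couplings, and let $Z$ be the magnetization. Then $h={\cal O}(N)$, and $\Lambda$ is proportional to $N$ for macroscopically different readings. Suppose that $\bar\varepsilon$ and $\delta$ are exponentially small in $N$. Then (18) excludes macro-flips for an exponentially long time, with a small time step $\eta$ that is *independent of $N$*. At fixed total time the bound diverges as $\eta\to0$, in agreement with the flips of the continuum process described in [1].

*The entropy condition.* Suppose that the measured qubit remains in $E$, in orthogonal states in the two branches, so that the second trace in (4) vanishes. Let each $\rho_A^a$ be a product of $N$ spin states, with entropy per spin at most $s_0$. If the two Bloch vectors of each spin make an angle of at least $90^\circ$, then $\Delta=2^{-N/2}$ is admissible.

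For any $s_1>s_0$, a Chernoff bound allows $d\le e^{Ns_1}$ with exponentially small $\xi$. So $\bar\varepsilon$ is exponentially small whenever the entropy is below half a bit per spin, however the individual spins are oriented and however the levels are spaced.

*Imperfect measurements.* In the imperfect measurement of [1], the final state is $\sum_{ij}f_{ij}|i\rangle\otimes\Phi_j$, where $|i\rangle$ is a state of the micro-system. Take the $\Phi_j$ orthonormal. The state then has the form (1), with weights $w_j=\sum_i|f_{ij}|^2$ and branches proportional to $\sum_if_{ij}|i\rangle\otimes\Phi_j$. The extra pure factor increases neither $\Delta$ nor $d$, whether the micro-system is counted in $A$ or in $E$.

If $f$ is uniform on the unit sphere of $m\times m$ matrices, the directions of its columns are independent of their lengths. Each $w_j$ is then independent of the remaining ratios and has a beta distribution with density at most $m^2$. Consequently Theorem 1 holds with $K=K'm^2$ for any distribution of $f$ that has density at most $K'$ relative to the uniform one.

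### C. The Born Rule and Collapse

For any two vectors,

$$\big\||\phi\rangle\langle\phi|-|\phi'\rangle\langle\phi'|\big\|_1\le\|\phi-\phi'\|\big(\|\phi\|+\|\phi'\|\big).$$

Apply this to $\Pi_a\Psi$ and $c_a\Phi_a$, trace over $E$, and sum over $a$ using Cauchy-Schwarz. The result is

$$\sum_a\big\|\Pi_a\rho_A\Pi_a-w_a\rho_A^a\big\|_1\le2\sqrt\varepsilon . \tag{21}$$

Taking traces gives the Born rule:

$$\sum_a\big|\Pr(\ell=a)-|c_a|^2\big|\le2\sqrt\varepsilon . \tag{22}$$

Next, let $\varrho_a(t_r)$ be the projector on the actual ontic state at time $t_r$, summed with its probability over the histories that had label $a$ at $t_0$. If we selected on the label at $t_r$ instead, we would obtain $\Pi_a\rho_A\Pi_a$. The two selections differ only on histories with a flip. Hence

$$\boxed{\;\mathbb E\sum_a\big\|\varrho_a(t_r)-|c_a|^2\rho_A^a(t_r)\big\|_1\le2\sqrt{\bar\varepsilon}+2p_{\rm flip}\;}$$

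Conditioning on the outcome thus predicts the same later state of $A$ as collapsing $\Psi$ to $\Phi_a$ and then solving the Schrödinger equation, up to the stated error.

## V. EPR-BOHM AND JOINT PROBABILITIES

Joint probabilities for two detectors $A$ and $B$ are obtained in [1] by supposing that the ontic states of $A+B$ are nearly products of those of $A$ and $B$. For the statistics of outcomes, this supposition can be dropped.

After both spins have been measured, the state is $\Psi=\sum_{a,b=\pm}c_{ab}\Phi_{ab}$, where the $c_{ab}$ are the amplitudes of the spin pair in the chosen bases. Let the prepared spin state have a bounded density relative to the uniform measure. It may be concentrated in a small neighbourhood of the singlet.

For $A+B$ we use the four branches $\Phi_{ab}$. For $A$ alone we use the two branches proportional to $\sum_bc_{ab}\Phi_{ab}$, and similarly for $B$. Under the uniform measure, the weight of such a branch is independent of the two normalized branches and has density at most $\frac32$. So Theorem 1 applies to all three systems, provided that their branches satisfy the distinctness and size assumptions uniformly in the $c_{ab}$.

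Let $p_{AB}$ and $p_A$ be the distributions of the ontic labels. Equation (22) gives

$$\sum_{ab}\big|p_{AB}(a,b)-|c_{ab}|^2\big|\le2\sqrt{\varepsilon_{AB}},$$

$$\sum_a\Big|\sum_bp_{AB}(a,b)-p_A(a)\Big|\le2\sqrt{\varepsilon_{AB}}+2\sqrt{\varepsilon_A}.$$

The joint distribution therefore has the correct marginals up to these errors. Each correlator lies within $2\sqrt{\varepsilon_{AB}}$ of its quantum value. The averaged CHSH combination lies within $8\sqrt{\bar\varepsilon_{AB}}$ of its averaged quantum value, so the Bell violation survives.

## VI. DISCUSSION

The eigenvectors of a reduced density matrix do select definite outcomes, but the small parameter is $e^S\Delta$ rather than $\Delta$. For the figures used in [1], with $\ln(1/\Delta)\sim10^{32}$ and an entropy of order $10^{20}$, the margin is enormous. An uncertainty of $e^{-10^{20}}$ in the weights is already enough for Theorem 1, and the crude numerical constants are irrelevant.

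The concern raised by Donald [5] also has a precise domain. When $\ln(1/\Delta)$ does not exceed $S$, Theorem 2 shows that no guarantee of definiteness can follow from these two quantities alone. This regime can arise when a small pointer is attached to a large, hot body and the whole is counted as $A$.

Some limits should be stated. The theorems assume an apparatus that makes distinct and lasting records, and they do not derive this from a particular Hamiltonian. They hold on average over the outcome weights, as the degenerate example of section II B shows they must. We have proved optimality for the dependence of (6) on $d\Delta$, but not for its dependence on $m$ or for the flip bound (18). Finally, we have not shown that the chain mixes within each set of ontic states. That property matters for the link with statistical mechanics proposed in [1], but none of the results above requires it.
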